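# The sharp boundary Hardy–Littlewood–Sobolev inequality on arbitrary smooth domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dou and Zhu proved a sharp Hardy–Littlewood–Sobolev inequality, with extremal functions, on the half space, and asked which bounded domains have a strictly larger sharp constant. At the conformal exponent $p_c$ we show that every bounded $C^2$ domain other than a ball does, for all $n\ge2$ and $1<\alpha<n$. We also determine exactly when their existence theorem holds on every bounded $C^2$ domain: it does if and only if $p=p_c$ or $p_c<p<n/\alpha$.

## 1. Introduction

Throughout, $n\ge2$, $1<\alpha<n$ and $1<p<\frac{n-1}{\alpha-1}$. Put $d=n-1$ and $\lambda=n-\alpha\in(0,d)$, and define $q$ by
$$\frac nq+\frac d{p'}=\lambda ,$$
where primes denote conjugate exponents. Then $q>p$, so $r:=q'<p'$. The conformal exponent is $p_c=\frac{2(n-1)}{n+\alpha-2}$. For a domain (a connected open set) $\Omega\subset\mathbb R^n$ with $C^2$ boundary, let
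$$Ef(x)=\int_{\partial\Omega}\frac{f(y)}{|x-y|^{\lambda}}\,dS_y,\qquad 
\mathcal C(\Omega)=\sup_{f\neq0}\frac{\|Ef\|_{L^q(\Omega)}}{\|f\|_{L^p(\partial\Omega)}} .$$
We write $\mathcal C_*=\mathcal C(\mathbb R^n_+)$, and $B$ for the unit ball.

### Previous results

We use the following theorem without proof.

**Theorem A** (Dou–Zhu [DZ, Theorems 1.1 and 1.4, Sections 2 and 5.1]). *The constant $\mathcal C_*$ is finite and is attained by a nonnegative, radial, nonincreasing function. If $p=p_c$, then $\mathcal C(B)=\mathcal C_*$, and constant functions are extremal on $B$.*

In [DZ, Section 1.2] the authors note that $\mathcal C(\Omega)\ge\mathcal C_*$ for smooth bounded domains, and ask for which domains the inequality is strict.

The best answer I know of is due to Gluck and Zhu [GZ], for $n\ge3$. They proved that $\mathcal C(\Omega)<\infty$. For $\alpha=2$ and $p=p_c$, they proved that $\mathcal C(\Omega)\ge\mathcal C_*$, that strict inequality gives an extremal, and that strict inequality holds for annuli with a sufficiently small hole. They asked for which domains an extremal exists [GZ, Q2].

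Gluck [G] treated more general kernels, and Yang and Zhang [YZ] proved sharp stability. These sharp results concern the ball or half space at the conformal exponent. For the analogous problem with the Poisson kernel, posed in [HWY], strict inequality in the presence of a nonumbilic point was proved for $n\ge12$ in [JX] and for $n\ge9$ in [CJR].

### The new result

**Theorem 1.** *Let $\Omega\subset\mathbb R^n$ be a bounded $C^2$ domain.*

**(a)** *If $p=p_c$, then $\mathcal C(\Omega)\ge\mathcal C_*$, with equality if and only if $\Omega$ is a ball. The constant $\mathcal C(\Omega)$ is always attained.*

**(b)** *If $p_c<p<n/\alpha$, then $\mathcal C(\Omega)>\mathcal C_*$, and $\mathcal C(\Omega)$ is attained.*

**(c)** *For every other $p\in(1,\frac{n-1}{\alpha-1})$, we have $\mathcal C(B)=\mathcal C_*$, and $\mathcal C(B)$ is not attained.*

The interval in (b) is nonempty exactly when $n\ge3$. Part (a) answers the question of Dou and Zhu at the conformal exponent, and answers question Q2 of Gluck and Zhu completely. Part (c) shows that the range of exponents in (a) and (b) cannot be enlarged.

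For the exponents in (c) we do not classify all domains with $\mathcal C(\Omega)>\mathcal C_*$, although Proposition 4 gives a sufficient condition. We do not address the explicit form of the extremals for $p\ne p_c$.

The main step for (a) is to show that the ball is a strict local minimizer of $\mathcal C$ modulo Möbius maps (Section 5). This needs no evaluation of special functions. It applies to general domains because every $C^2$ domain has Möbius images that are nearly round outside a very small set.

Several ideas are borrowed. The scheme "strict inequality implies existence" goes back to Aubin, Brezis–Lieb and Lions, and our Proposition 2 adapts [GZ]. Nonumbilic points were used by Escobar [E], and mean curvature plays a similar role in Hardy–Sobolev problems [GR]. Section 5 is an expansion in the style of Fuglede's for nearly spherical domains; see [MS] for a near-ball estimate for Escobar's functional. Section 3 is in the spirit of the Kazdan–Warner identity and of the second variation argument of Frank and Lieb [FL]. That a small hole increases the constant was observed in [GZ].

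The letters $c,C$ denote positive constants that may change from line to line.

## 2. Preliminaries

### Extremal pairs and transplantation

Let $I_\Omega(f,g)=\int_\Omega g\,Ef$. Then $\mathcal C(\Omega)$ is the supremum of $I_\Omega(f,g)$ over $f,g\ge0$ with $\|f\|_p=\|g\|_r=1$. A maximizing pair exists exactly when $\mathcal C(\Omega)$ is attained, and we call it an *extremal pair*. By the equality case of Hölder's inequality, an extremal pair on a domain $D$ satisfies
$$Ef=\mathcal C(D)\,g^{r-1},\qquad E^*g=\mathcal C(D)\,f^{p-1}.\tag{2.1}$$
Hence $\mathcal C(D)^{-1}g(x)f(y)|x-y|^{-\lambda}\,dx\,dS_y$ is a probability measure on $D\times\partial D$, with marginals $g^r dx$ and $f^p dS$. We write $(X,Y)$ for a random pair with this law, and $\mathbb E$ for expectation.

Let $D'$ be relatively open in $\overline D$. Let $T:D'\to\overline\Omega$ be a $C^1$ embedding that sends interior points to interior points and boundary points to boundary points. Denote its volume and boundary Jacobians by $J$ and $J_\partial$.

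For any $f,g\geq 0$ on $\partial D$ and $D$, define their *transplants* by $f_T\circ T=J_\partial^{-1/p}f$ and $g_T\circ T=J^{-1/r}g$, extended by zero. Then $\|f_T\|_p\le\|f\|_p$ and $\|g_T\|_r\le\|g\|_r$. Changing variables in $I_\Omega(f_T,g_T)$ gives the integrand of $I_D(f,g)$, restricted to $x,y\in D'$ and multiplied by
$$R_T(x,y)=J(x)^{1/q}J_\partial(y)^{1/p'}\Big(\frac{|x-y|}{|Tx-Ty|}\Big)^{\lambda}.$$
In particular, for an extremal pair,
$$\mathcal C(\Omega)\ge I_\Omega(f_T,g_T)=\mathcal C(D)\,\mathbb E\big[R_T(X,Y)\mathbf 1_{\{X,Y\in D'\}}\big].\tag{2.2}$$

Put
$$\beta=\lambda-\frac{2n}q=\frac{2d}{p'}-\lambda .$$
This number has the sign of $p-p_c$. A Möbius map with conformal factor $|T'|$ satisfies $|Tx-Ty|^2=|T'(x)||T'(y)||x-y|^2$, so for such a map
$$R_T(x,y)=\big(|T'(y)|/|T'(x)|\big)^{\beta/2}.\tag{2.3}$$
Thus $\mathcal C$ is invariant under similarities, and it is Möbius invariant when $p=p_c$.

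For $z\in B$, let $\Phi_z$ be a Möbius self-map of $B$ with $\Phi_z(z)=0$. Its conformal factor is
$$|\Phi_z'(x)|=\frac{1-|z|^2}{N_z(x)^2},\qquad N_z(x)=\big(1-2x\cdot z+|x|^2|z|^2\big)^{1/2}.\tag{2.4}$$

### An existence criterion

**Proposition 2.** *For every bounded $C^2$ domain, $\mathcal C_*\le\mathcal C(\Omega)<\infty$. If $\mathcal C(\Omega)>\mathcal C_*$, then $\mathcal C(\Omega)$ is attained.*

*Proof.* A small neighborhood $U$ of a boundary point can be flattened by a map with bi-Lipschitz constant arbitrarily close to $1$. Dilating compactly supported, almost extremal pairs on $\mathbb R^n_+$ and transplanting them gives $\mathcal C(\Omega)\ge\mathcal C_*$. Likewise, given $\delta>0$, for $U$ small enough we have
$$\|E\phi\|_{L^q(\Omega\cap U)}\le(1+\delta)\,\mathcal C_*\|\phi\|_p\qquad\text{if }\operatorname{supp}\phi\subset U.\tag{2.5}$$

Choose Lipschitz functions $\chi_0,\dots,\chi_N\ge0$ with $\sum\chi_i^p=1$ on $\overline\Omega$, such that $\chi_0=0$ on $\partial\Omega$ and each other $\chi_i$ has compact support in such a neighborhood $U_i$. The kernel is bounded for $y\in\operatorname{supp}\chi_i$ and $x\notin U_i$. Writing $\phi=\sum\chi_i^p\phi$ and using (2.5), we get $\mathcal C(\Omega)<\infty$.

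Suppose $\phi_j$ is bounded in $L^p$ and tends to $0$ in $L^1$. For every $\eta>0$,
$$|\chi_iE\phi_j-E(\chi_i\phi_j)|\le\eta\, E|\phi_j|+C_\eta\|\phi_j\|_1 ,$$
so the left side tends to $0$ in $L^q$. By the triangle inequality in $L^{q/p}$ and (2.5),
$$\|E\phi_j\|_q^p\le\sum_i\|\chi_iE\phi_j\|_q^p\le(1+\delta)^p\,\mathcal C_*^p\|\phi_j\|_p^p+o(1).$$
Since $\delta$ is arbitrary,
$$\limsup\|E\phi_j\|_q\le\mathcal C_*\limsup\|\phi_j\|_p.\tag{2.6}$$

The operator $E^*:L^r(\Omega)\to L^1(\partial\Omega)$ is compact. Indeed, since $\lambda<d$, it is the norm limit as $M\to\infty$ of the operators with continuous kernels $\min(|x-y|^{-\lambda},M)$.

Choose $g_j\ge0$ with $\|g_j\|_r=1$ and $\|E^*g_j\|_{p'}\to\mathcal C(\Omega)$, and set $f_j=(E^*g_j/\|E^*g_j\|_{p'})^{p'-1}$. Then $\|f_j\|_p=1$ and $\|Ef_j\|_q\to\mathcal C(\Omega)$. By compactness, a subsequence of $f_j$ converges almost everywhere, hence in $L^1$, to some $f$. As $E$ is bounded from $L^1$ to $L^1$, we may also assume $Ef_j\to Ef$ almost everywhere.

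Let $a=\|f\|_p^p\le1$. The Brezis–Lieb lemma [BL] gives $\|f_j-f\|_p^p\to1-a$ and, with (2.6),
$$\mathcal C(\Omega)^q=\|Ef\|_q^q+\lim\|E(f_j-f)\|_q^q\le\mathcal C(\Omega)^qa^{q/p}+\mathcal C_*^q(1-a)^{q/p}.$$
If $\mathcal C(\Omega)>\mathcal C_*$, this forces $a=1$, and $f$ is extremal. ∎

## 3. Nonexistence on the ball: proof of (c)

The number $n-\lambda p'$ has the sign of $p-n/\alpha$, and $p_c\le n/\alpha$. So the exponents in (c) are exactly those for which
$$\beta\ne0\quad\text{and}\quad\beta(n-\lambda p')\ge0.\tag{3.1}$$

Suppose $(f,g)$ is an extremal pair on $B$. Transplant the pair $(fN_z^{-\beta(p'-1)},\,gN_z^{-\beta})$ by $\Phi_z$. By (2.3) and (2.4), $R_{\Phi_z}=(N_z(x)/N_z(y))^\beta$. The sharp inequality on $B$, applied to the transplants, therefore reads
$$\mathbb E\,N_z(Y)^{-\beta p'}\le\big(\mathbb E\,N_z(Y)^{-\beta p'}\big)^{1/p}\big(\mathbb E\,N_z(X)^{-\beta r}\big)^{1/r}.$$
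Hence the smooth function
$$\psi(z)=\frac1{p'}\log\mathbb E\,N_z(Y)^{-\beta p'}-\frac1r\log\mathbb E\,N_z(X)^{-\beta r}$$
satisfies $\psi\le0=\psi(0)$.

At $z=0$ we have $\nabla_z\log N_z(x)=-x$ and $\Delta_z\log N_z(x)=(n-2)|x|^2$. Thus $0=\nabla\psi(0)=\beta(\mathbb EY-\mathbb EX)$, and so $\mathbb EX=\mathbb EY$. Write $\operatorname{Var}Z=\mathbb E|Z|^2-|\mathbb EZ|^2$. Since $|Y|=1$,
$$\operatorname{Var}Y-\operatorname{Var}X=\mathbb E(1-|X|^2)>0 .$$
Using $\beta p'-(n-2)=n-\lambda p'$, we obtain
$$\begin{aligned}
\Delta\psi(0)&=-\beta(n-2)\,\mathbb E(1-|X|^2)+\beta^2\big(p'\operatorname{Var}Y-r\operatorname{Var}X\big)\\
&=\beta(n-\lambda p')\,\mathbb E(1-|X|^2)+\beta^2(p'-r)\operatorname{Var}X .
\end{aligned}$$
This is positive by (3.1), because $p'>r$ and $X$ has a density. That is impossible at a maximum. So $\mathcal C(B)$ is not attained, and Proposition 2 gives $\mathcal C(B)=\mathcal C_*$. ∎

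## 4. The effect of mean curvature: proof of (b)

In this section $(f,g)$ is an extremal pair on $\mathbb R^n_+$ with $f$ radial and nonincreasing.

**Lemma 3.** *If $\lambda p'>n$ and $\lambda q>n+1$, then $\mathbb E(|X|+|Y|)<\infty$.*

*Proof.* We have $np'/q=\lambda p'-d$ and $dq/p'=\lambda q-n$. So we can fix $\mu$ with $1<\mu<\min(np'/q,\,dq/p')$. For $i,j\in\mathbb Z$ put
$$a_i=2^{id/p}\operatorname*{ess\,sup}_{2^i\le|y|<2^{i+1}}f,\qquad 
b_j=2^{jn/q}\operatorname*{ess\,sup}_{2^j\le|x|<2^{j+1}}Ef .$$
By monotonicity, $a_i^p\le C\int_{2^{i-1}<|y|<2^i}f^p$. Hence $(a_i)$ is bounded and $a_i\to0$ as $i\to\infty$.

Let $x$ lie in the $j$-th shell and $y$ in the $i$-th. Because $\lambda<d$, the average of $|x-y|^{-\lambda}$ over either shell is at most $C2^{-\lambda\max(i,j)}$. So (2.1) gives
$$b_j\le C\sum_i\gamma_{j-i}\,a_i,\qquad a_i^{p-1}\le C\sum_j\gamma_{j-i}\,b_j^{q-1},\tag{4.1}$$
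where $\gamma_m=2^{-md/p'}$ for $m\ge0$ and $\gamma_m=2^{mn/q}$ for $m<0$. In particular $(b_j)$ is bounded.

For $0<\eta<1$ let $w_i=\max(2^{-\mu i_+},\eta)$, so that $w_i\le2^{\mu(j-i)_+}w_j$ for all $i,j$. The numbers $M=\sup a_i^p/w_i$ and $N=\sup b_j^q/w_j$ are finite. All constants below are independent of $\eta$.

Since $a_i^{1-p/q}\to0$ as $i\to\infty$, for every $\delta>0$ we have $a_i\le(\delta M^{1/q}+C_\delta)w_i^{1/q}$ for all $i$. As $\mu/q<d/p'$, the first inequality in (4.1) yields
$$N^{1/q}\le C(\delta M^{1/q}+C_\delta).$$
Since $(b_j)$ is bounded and $q-1>q/p'$, we have $b_j^{q-1}\le C(Nw_j)^{1/p'}$. As $\mu/p'<n/q$, the second inequality in (4.1) yields $M\le CN$.

Taking $\delta$ small bounds $M$ and $N$ independently of $\eta$. Letting $\eta\to0$, we get $a_i^p+b_i^q\le C2^{-\mu i}$ for $i\ge0$. The probability that $X$ or $Y$ lies in the $i$-th shell is therefore $O(2^{-\mu i})$. Since $\mu>1$, the lemma follows. ∎

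At a boundary point of $\Omega$, choose coordinates in which the point is $0$ and, locally,
$$\Omega=\{x_n>\varphi(x')\},\qquad\varphi(0)=0,\quad\nabla\varphi(0)=0,\quad A:=D^2\varphi(0)=H\,\mathrm{Id}+A_0,\tag{4.2}$$
with $A_0$ trace free. Here $H$ is the mean curvature, and the point is *umbilic* if $A_0=0$.

**Proposition 4.** *If $\lambda p'>n$, $\lambda q>n+1$, and $\beta H>0$ at some point of $\partial\Omega$, then $\mathcal C(\Omega)>\mathcal C_*$.*

*Proof.* On a small half ball $D'=\{|x|<\rho_0,\ x_n\ge0\}$ define
$$T(x)=x+\varphi(x')e_n-Hx_nx+\tfrac H2x_n^2e_n .$$
Since $DT(0)=\mathrm{Id}$ and $T(x',0)=(x',\varphi(x'))$, this map is admissible in (2.2). Moreover $DT=\mathrm{Id}+DV+o(|x|)$, where
$$V(x)=\tfrac12A_0(x',x')e_n+\tfrac H2\big(|x|^2e_n-2x_nx\big).$$
Hence $J(x)=1-nHx_n+o(|x|)$, while $J_\partial(y)=1+O(|y|^2)$. For $y_n=0$, direct computation gives
$$\frac{(V(x)-V(y))\cdot(x-y)}{|x-y|^2}=-\frac H2x_n+Z(x,y),\qquad 
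Z=\frac{x_n\big(A_0(x',x')-A_0(y',y')\big)}{2|x-y|^2}.$$
Note that $|Z|\le C(|x|+|y|)$. Integrating $DT$ along the segment from $y$ to $x$, we find
$$R_T(x,y)=1+\tfrac\beta2Hx_n-\lambda Z(x,y)+o(|x|+|y|),$$
and $|R_T-1|\le C(|x|+|y|)$ for $x,y\in D'$.

The law of $(X,Y)$ is invariant under simultaneous rotations of $x'$ and $y'$. Since $A_0$ is trace free, $\mathbb EZ(X,Y)=0$.

Now apply (2.2) to the dilated extremal pair whose random pair is $(\varepsilon X,\varepsilon Y)$. By Lemma 3, the probability that one of these points lies outside $D'$ is $o(\varepsilon)$. Dominated convergence then gives
$$\mathcal C(\Omega)\ge\mathcal C_*\Big(1+\tfrac\beta2H\varepsilon\,\mathbb EX_n+o(\varepsilon)\Big),$$
which exceeds $\mathcal C_*$ for small $\varepsilon$. ∎

If $p_c<p<n/\alpha$, then $\beta>0$, $\lambda p'>n$ and $\lambda q>2n$. Every bounded $C^2$ domain has a point with $H>0$, for instance a point of $\overline\Omega$ farthest from the origin. Propositions 4 and 2 now prove (b).

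## 5. The second variation at the ball

From now on $p=p_c$. We put
$$s=\frac\lambda2=\frac nq=\frac d{p'} .$$
In this section and the next, $n\ge3$.

Let $S=\partial B$. For $h\in L^2(S)$ let $h=\sum h_\ell$ be its expansion in spherical harmonics, and set
$$L_\ell=\frac{\ell(\ell+d-1)}d,\qquad\mathcal Q(h)=\sum_{\ell\ge2}L_\ell\|h_\ell\|_2^2\in[0,\infty].$$
For Lipschitz $h$ define
$$B_h=\{0\}\cup\{e^{-t}\omega:\ \omega\in S,\ t>h(\omega)\},\qquad 
f_h(e^{-h(\zeta)}\zeta)=\Big(e^{-dh(\zeta)}\sqrt{1+|\nabla h(\zeta)|^2}\Big)^{-1/p}.$$
The expression in parentheses is the area element of $\partial B_h$, so $\|f_h\|_p^p=|S|$. Let $F(h)=\|Ef_h\|_{L^q(B_h)}^q$. By Theorem A, $F(0)=\mathcal C_*^q|S|^{q/p}$.

**Proposition 5.** *There are $c,C>0$, depending only on $n$ and $\alpha$, such that whenever $\|\nabla h\|_\infty\le1$,*
$$F(h)\ge F(0)+c\,\mathcal Q(h)-C\int_S|\nabla h|^3 .$$

*Proof.* Let $K(t,u)=(2\cosh t-2u)^{-s}$. For $x=e^{-t}\omega$ and $y=e^{-\tau}\zeta$ we have $|x-y|^{-\lambda}=(|x||y|)^{-s}K(t-\tau,\omega\cdot\zeta)$. Write
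$$u=\omega\cdot\zeta,\qquad\rho=|\omega-\zeta|,\qquad\delta=h(\omega)-h(\zeta).$$
Since $sq=n$ and $sp'=d$, all radial weights cancel. After shifting $t$ by $h(\omega)$ we get
$$F(h)=\int_0^\infty\!\!\int_Sw^q\,d\omega\,dt,\qquad 
w(t,\omega)=\int_SK(t+\delta,u)\big(1+|\nabla h(\zeta)|^2\big)^{\frac1{2p'}}d\zeta .$$
Let $\kappa(t)=\int_SK(t,u)\,d\zeta$. For $t\ge0$ we have $K\le Ce^{-st}\rho^{-\lambda}$. Since $\lambda<d$, it follows that $\kappa\le Ce^{-st}$.

**Step 1: Taylor expansion.** From $2\cosh t-2u=4\sinh^2(t/2)+\rho^2$ and $\rho\le2$ we get
$$|\partial_t^jK|\le C\rho^{-j}K\qquad(t\in\mathbb R,\ j=1,2,3).\tag{5.1}$$
Put $v=|\delta|/\rho+|\nabla h(\zeta)|$, so that $v\le3$. By (5.1) with $j=1$, we have $K(t+\vartheta\delta,u)\asymp K(t,u)$ for $0\le\vartheta\le1$. Hence
$$c\kappa\le w\le C\kappa.\tag{5.2}$$
Taylor's formula gives $w=\kappa+w_1+w_2+w_3$, where
$$w_1=\int_SK_t\,\delta\,d\zeta,\qquad 
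w_2=\frac12\int_SK_{tt}\,\delta^2d\zeta+\frac1{2p'}\int_SK|\nabla h|^2d\zeta,$$
and $|w_j|\le C\int_SKv^j\,d\zeta$ for $j=1,2,3$.

Let $\bar v=(\kappa^{-1}\int_SKv^3d\zeta)^{1/3}\le3$. Hölder's inequality gives $|w_j|\le C\kappa\bar v^j$. With (5.2), this yields
$$w^q=\kappa^q+q\kappa^{q-1}(w_1+w_2)+\tfrac{q(q-1)}2\kappa^{q-2}w_1^2+O(\kappa^q\bar v^3).\tag{5.3}$$

Consider the pairs $(\omega,\zeta)$ at a fixed geodesic distance $\vartheta$. Integrating $\nabla h$ along geodesics and using rotation invariance, we see that the mean of $|\delta|^3$ over these pairs is at most $\vartheta^3|S|^{-1}\int_S|\nabla h|^3$. Since $\rho\ge2\vartheta/\pi$, we get $\int_S\bar v^3d\omega\le C\int_S|\nabla h|^3$ for every $t$. So the remainder in (5.3) contributes $O(\int_S|\nabla h|^3)$ to $F(h)$. Also $\int_Sw_1\,d\omega=0$, by antisymmetry.

**Step 2: diagonalization.** Let $P_\ell$ be the zonal (Gegenbauer) polynomial of degree $\ell$ on $S$, normalized by $P_\ell(1)=1$. We have $|P_\ell|\le1$. Moreover $P_\ell'/L_\ell$ is the normalized zonal polynomial of degree $\ell-1$ on the sphere of dimension $d+2$, so $|P_\ell'|\le L_\ell$. Thus
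$$0\le1-P_\ell(u)\le L_\ell(1-u)=L_\ell\rho^2/2.\tag{5.4}$$
Put $m_\ell(t)=\int_SK(t,u)(1-P_\ell(u))\,d\zeta$. For $t>0$, the Funk–Hecke formula gives
$$\int_Sw_1^2\,d\omega=\sum_\ell(m_\ell')^2\|h_\ell\|_2^2,\qquad
\int_Sw_2\,d\omega=\sum_\ell\Big(m_\ell''+\frac{sL_\ell}2\kappa\Big)\|h_\ell\|_2^2 .$$
By (5.1) and (5.4), $|m_\ell'|+|m_\ell''|\le CL_\ell\kappa$. The same bounds and dominated convergence give $m_\ell'(0+)=0$, because $K_t(0,u)=0$ for $u<1$. Therefore
$$\int_0^\infty\kappa^{q-1}m_\ell''\,dt=-(q-1)\int_0^\infty\kappa^{q-2}\kappa'm_\ell'\,dt .$$
Both series may be integrated term by term: the first has nonnegative terms, and for the second we use $\sum L_\ell\|h_\ell\|_2^2<\infty$. With $a=-\kappa'$ and $b_\ell=-m_\ell'$, we obtain
$$F(h)=F(0)+\frac q2\sum_{\ell\ge1}Q_\ell\|h_\ell\|_2^2+O\Big(\int_S|\nabla h|^3\Big),$$
where
$$Q_\ell=sL_\ell\int_0^\infty\kappa^q\,dt-(q-1)\int_0^\infty\kappa^{q-2}(2ab_\ell-b_\ell^2)\,dt.\tag{5.5}$$

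**Step 3: $Q_1=0$.** Let $\kappa_1=\kappa-m_1=\int_SuK\,d\zeta$, so that $2ab_1-b_1^2=(\kappa')^2-(\kappa_1')^2$. Direct differentiation shows that
$$(\cosh t-u)K_t=-s\sinh t\,K$$
and
$$K_{tt}+(2s-d+1)\coth t\,K_t+s(s-d+1)K=-\big[(1-u^2)K_{uu}-d\,uK_u\big].$$
The bracket is the spherical Laplacian of $K$ in $\zeta$. Integrating both identities over $S$ gives
$$\kappa_1'=\cosh t\,\kappa'+s\sinh t\,\kappa,\qquad
\kappa''+(2s-d+1)\coth t\,\kappa'+s(s-d+1)\kappa=0 .$$
Using these relations and $sq=n$, we compute
$$\begin{aligned}
&\frac{d}{dt}\Big[\sinh^2t\,\kappa^{q-1}\kappa'+s\sinh t\cosh t\,\kappa^q\Big]\\
&\quad=s\kappa^q+(q-1)\kappa^{q-2}\Big(\sinh^2t\,(\kappa')^2+2s\sinh t\cosh t\,\kappa\kappa'+s^2\sinh^2t\,\kappa^2\Big)\\
&\quad=s\kappa^q-(q-1)\kappa^{q-2}\big((\kappa')^2-(\kappa_1')^2\big).
\end{aligned}$$
The first identity for $K$ also gives $|\kappa'|\le s\coth(t/2)\,\kappa$. So the expression in square brackets is $O(t)$ as $t\to0$ and $O(e^{(2-n)t})$ as $t\to\infty$. Since $n\ge3$, integration gives $Q_1=0$.

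**Step 4: the higher modes.** For $t>0$, the function $-K_t=2s\sinh t\,(2\cosh t-2u)^{-s-1}$ is positive and increasing in $u$. Positivity and (5.4) give $b_1>0$ and $b_\ell\le L_\ell b_1$. Monotonicity gives $a-b_1=\int_S(-K_t)\,u\,d\zeta\ge0$. Using $(b_\ell-b_1)^2\ge0$ first, we deduce
$$\begin{aligned}
2ab_\ell-b_\ell^2&\le2(a-b_1)b_\ell+b_1^2\\
&\le2L_\ell(a-b_1)b_1+b_1^2=L_\ell(2ab_1-b_1^2)-(L_\ell-1)b_1^2 .
\end{aligned}$$
Inserting this in (5.5) gives
$$Q_\ell\ge L_\ell Q_1+(L_\ell-1)(q-1)\int_0^\infty\kappa^{q-2}b_1^2\,dt .$$
Since $Q_1=0$ and $L_\ell\ge2$ for $\ell\ge2$, we conclude that $Q_\ell\ge cL_\ell$ for all $\ell\ge2$. ∎

## 6. Domains with a nonumbilic point

**Proposition 6.** *Let $n\ge3$ and $p=p_c$. If $\partial\Omega$ has a nonumbilic point, then $\mathcal C(\Omega)>\mathcal C_*$.*

*Proof.* Use the coordinates (4.2) at this point. After multiplying $\varphi$ by a cutoff at a small scale, we may assume that $\varphi\in C_c^2(\mathbb R^d)$ and $\|\nabla\varphi\|_\infty\le\eta$. Here $\eta$ is a small absolute constant fixed below. The domain $G=\{x_n>\varphi(x')\}$ agrees with $\Omega$ near $0$.

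The inversion
$$M(x)=-e_n+\frac{2(x+e_n)}{|x+e_n|^2}$$
is an involution that exchanges $\mathbb R^n_+$ and $B$. For small $\varepsilon>0$ we have $-\varepsilon e_n\notin\overline\Omega$. So $\Omega_\varepsilon=M(\Omega/\varepsilon)$ is a bounded domain with $\mathcal C(\Omega_\varepsilon)=\mathcal C(\Omega)$. Since $|M(x)+e_n|=2/|x+e_n|$, the domains $\Omega_\varepsilon$ and $M(G/\varepsilon)$ agree outside a closed ball $\mathcal B_\varepsilon$ of radius $C\varepsilon$ centered at $-e_n$.

**Step 1: $M(G/\varepsilon)$ is a radial graph.** With $D=\cosh t+\omega_n$, we have $M(e^{-t}\omega)=(\omega',\sinh t)/D$. Thus $e^{-t}\omega\in M(G/\varepsilon)$ if and only if
$$\sinh t>\Psi(t,\omega):=\frac D\varepsilon\,\varphi(\xi),\qquad\xi=\frac{\varepsilon\omega'}D .$$
Let $\theta=|\omega+e_n|$. Then $|\omega'|^2\le\theta^2\le2D$, so $|\xi|\le2\varepsilon/\theta$. Since $|\varphi(\xi)|\le C|\xi|^2$, we also have $|\Psi|\le C\varepsilon$.

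For $|t|\le1$ we have $|\nabla D|^2=\sinh^2t+|\omega'|^2\le5D$, where the gradient is taken in $(t,\omega)$. Both $|\nabla\varphi(\xi)|$ and $|\varphi(\xi)|/|\xi|$ are at most $\min(\eta,C|\xi|)$. Hence, for $|t|\le1$,
$$|\nabla\Psi|\le\Big(1+\frac{2|\omega'||\nabla D|}D\Big)\min(\eta,C|\xi|)\le8\min(\eta,C\varepsilon/\theta).$$
Fix $\eta=1/16$. Then $\partial_t(\sinh t-\Psi)\ge1/2$ for $|t|\le1$, and $\sinh t-\Psi$ has the sign of $t$ for $|t|>C\varepsilon$. By the implicit function theorem, $M(G/\varepsilon)=B_{h^\varepsilon}$, where
$$|h^\varepsilon|\le C\varepsilon,\qquad|\nabla h^\varepsilon|\le\min(1,C\varepsilon/\theta).\tag{6.1}$$
At the pole we set $h^\varepsilon(-e_n)=0$. The function is continuous there because $|\Psi|\le\eta|\omega'|$, so it is Lipschitz on $S$. From (6.1),
$$\int_S|\nabla h^\varepsilon|^3+\varepsilon^d=\begin{cases}o(\varepsilon^2),&d\ge3,\\ O(\varepsilon^2),&d=2.\end{cases}\tag{6.2}$$

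**Step 2: the gain.** The equation $\sinh h^\varepsilon=\Psi(h^\varepsilon,\omega)$ shows that, for $\omega'\ne0$,
$$\frac{h^\varepsilon(\omega)}\varepsilon\to h^*(\omega)=\frac{A(\omega',\omega')}{2(1+\omega_n)}=\frac{1-\omega_n}2\,A\Big(\frac{\omega'}{|\omega'|},\frac{\omega'}{|\omega'|}\Big).$$
By (6.1) the convergence also holds in $L^2(S)$. Fatou's lemma for series gives $\liminf\varepsilon^{-2}\mathcal Q(h^\varepsilon)\ge\mathcal Q(h^*)$.

Since $A$ is not a multiple of the identity, the limit of $h^*$ at $-e_n$ depends on the direction of approach. So $h^*$ is not the restriction of an affine function, and $\mathcal Q(h^*)>0$. If $d=2$, the angular derivative near $-e_n$ gives $\int_S|\nabla h^*|^2\ge c\int_0^1\theta^{-2}\,\theta\,d\theta=\infty$. In that case $h^*\notin H^1(S)$, and $\mathcal Q(h^*)=\infty$. Therefore
$$\liminf_{\varepsilon\to0}\varepsilon^{-2}\mathcal Q(h^\varepsilon)>0\quad\text{if }d\ge3,\qquad
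\varepsilon^{-2}\mathcal Q(h^\varepsilon)\to\infty\quad\text{if }d=2.\tag{6.3}$$

**Step 3: return to $\Omega$.** On $B_{h^\varepsilon}$ take $f=|S|^{-1/p}f_{h^\varepsilon}$ and $g=(Ef/\|Ef\|_q)^{q-1}$. By (6.1), (5.2) and $\kappa\le Ce^{-st}$, the functions $f$, $Ef$ and $g$ are bounded uniformly in $\varepsilon$. Hence so is $E^*g$.

The part of $\partial B_{h^\varepsilon}$ in $\mathcal B_\varepsilon$ has area $O(\varepsilon^d)$, and $\mathcal B_\varepsilon$ has volume $O(\varepsilon^n)$. Setting $f$ and $g$ equal to zero in $\mathcal B_\varepsilon$ therefore changes the bilinear form by $O(\varepsilon^d)$. It also produces a test pair on $\Omega_\varepsilon$ with norms at most $1$. Thus
$$\mathcal C(\Omega)\ge|S|^{-1/p}F(h^\varepsilon)^{1/q}-C\varepsilon^d .$$
By Proposition 5,
$$\mathcal C(\Omega)^q\ge\mathcal C_*^q+c\,\mathcal Q(h^\varepsilon)-C\Big(\int_S|\nabla h^\varepsilon|^3+\varepsilon^d\Big).$$
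By (6.2) and (6.3), the right side exceeds $\mathcal C_*^q$ for small $\varepsilon$. ∎

## 7. The remaining domains: proof of (a)

It remains to treat $n=2$, and $n\ge3$ with totally umbilic boundary. Write $\Omega=U\setminus\overline W$. Here $U$ is the bounded domain enclosed by the outer component of $\partial\Omega$, and $W\Subset U$ is the union of the holes, possibly empty.

### Umbilic boundaries

If $n\ge3$ and $\partial U$ is totally umbilic, then $U$ is a ball. We recall why $C^2$ regularity suffices for this classical fact.

In a graph chart, umbilicity says that the $C^1$ field $N=\nabla\varphi/\sqrt{1+|\nabla\varphi|^2}$ satisfies $\partial_jN_i=H\delta_{ij}$. So $N_i$ depends locally only on $x_i$, and $H=N_1'(x_1)=N_2'(x_2)$ is locally constant. With $\nu$ the inner normal, $\nu+Hx$ is then constant on $\partial U$. Compactness forces $H\ne0$, and $\partial U$ is a sphere.

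In all remaining cases there is therefore a conformal map $T$ of $B$ onto $U$ that extends to a $C^1$ diffeomorphism of the closures. For $n\ge3$ we take a Möbius map. For $n=2$ we take a Riemann map and use the Kellogg–Warschawski theorem [P, Chapter 3].

Let $(f,g)$ be the extremal pair on $B$ with $f$ constant. Then $g$ is radial and lies between two positive constants.

**Lemma 7.** *For every such $T$, $I_U(f_T,g_T)\ge\mathcal C_*$. The inequality is strict if $n=2$ and $U$ is not a disc.*

*Proof.* For Möbius maps $R_T=1$, by (2.3). So let $n=2$. In complex notation $R_T=|\Gamma|^s$, where $\Gamma$ is the Grunsky-type kernel
$$\Gamma(x,y)=\frac{T'(x)T'(y)(x-y)^2}{(T(x)-T(y))^2}.$$
Fix $x\in B$ and $y\in\partial B$. The function $\zeta\mapsto\Gamma(\zeta x,\zeta y)$ is holomorphic in the disc, continuous and zero-free on its closure, and equal to $1$ at $\zeta=0$. So $\log|\Gamma(\zeta x,\zeta y)|$ has mean zero over $|\zeta|=1$.

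The law of $(X,Y)$ is rotation invariant, hence $\mathbb E\log R_T=0$. Jensen's inequality gives $\mathbb ER_T\ge1$, and the first claim follows from (2.2).

If equality holds, then $|\Gamma|=1$ on $B\times\partial B$. The zero-free holomorphic function $\Gamma(0,\cdot)$ then has modulus one on the circle, so it is identically $1$. This says that
$$\Big(\frac1{T(y)-T(0)}\Big)'=-\frac1{T'(0)\,y^2}.$$
Hence $T$ is a Möbius map, and $U$ is a disc. ∎

If $W=\emptyset$, it follows that either $\Omega$ is a ball or $\mathcal C(\Omega)>\mathcal C_*$.

### Domains with holes

Suppose $W\ne\emptyset$. Fix $T$, let $z=(1-\varepsilon)e_n$, and let $(f_\varepsilon,g_\varepsilon)$ be the transplant of $(f,g)$ by $T\circ\Phi_z^{-1}$. By Lemma 7, $I_U(f_\varepsilon,g_\varepsilon)\ge\mathcal C_*$. Since $d/p=d-s$ and $n/r=n-s$, formula (2.4) gives
$$f_\varepsilon\circ T\asymp|\Phi_z'|^{d-s},\qquad g_\varepsilon\circ T\asymp|\Phi_z'|^{n-s},\qquad|\Phi_z'(x)|\asymp\frac\varepsilon{(\varepsilon+|x-e_n|)^2}.$$
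As $2s<d$ and $W\Subset U$, it follows that for small $\varepsilon$
$$\int_{\partial U}f_\varepsilon\le C\varepsilon^s,\qquad\sup_Wg_\varepsilon\le C\varepsilon^{n-s},\qquad\int_\Omega g_\varepsilon\ge c\varepsilon^s .$$

Extend $f_\varepsilon$ to $\partial\Omega=\partial U\cup\partial W$ by the constant $\tau\varepsilon^{d-s}$ on $\partial W$, where $\tau>0$. Restrict $g_\varepsilon$ to $\Omega$. The kernel is bounded above on $W\times\partial U$, so removing $W$ lowers the bilinear form by at most $C\varepsilon^n$. The kernel is bounded below on $\Omega\times\partial W$, so the new boundary values raise it by at least $c\tau\varepsilon^d$. Hence
$$\mathcal C(\Omega)\ge\frac{\mathcal C_*+c\tau\varepsilon^d-C\varepsilon^n}{\big(1+|\partial W|\,\tau^p\varepsilon^d\big)^{1/p}},$$
with $c$ and $C$ independent of $\tau$ and $\varepsilon$. Since $p>1$, we can fix $\tau$ so small that $c\tau>\mathcal C_*|\partial W|\tau^p$. Since $n>d$, the right side then exceeds $\mathcal C_*$ for small $\varepsilon$.

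Together with Proposition 6, this shows that $\mathcal C(\Omega)>\mathcal C_*$ whenever $\Omega$ is not a ball. In that case $\mathcal C(\Omega)$ is attained, by Proposition 2. For balls, equality and attainment are part of Theorem A. This proves (a) and completes the proof of Theorem 1. ∎
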